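\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\la{\lambda}
\def\Hyp{\mathrm{Hyp}}
\def\diag{\operatorname{diag}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Yang-Baxter maps of higher rank and independence preserving property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasada and Uozumi proved that the Yang-Baxter maps $H_I^+$, $H_{II}^+$ and $H_{III,A}$ preserve independence for three-parameter families of distributions on $\R_+$. We extend this theorem, together with its converse, to every dimension. For each $n\ge2$ we consider a family of subtraction-free Yang-Baxter maps acting on pairs of points of the hypersurfaces $x_1\cdots x_n=\a$ and $y_1\cdots y_n=\b$. The three scalar maps form the case $n=2$. Our first main result is that every map in the family preserves independence for a $(2n-1)$-parameter class of distributions, obtained by conditioning independent beta prime and gamma variables on their product. Our second main result is that, for $\a\ne\b$, there are no other solutions, provided that one of the distributions is not singular. Neither positivity nor smoothness of densities is assumed. As an application we obtain a converse to the Burke property of the geometric $R$-matrix, also known as the periodic Pitman transform.
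\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A bijection $F:\mathcal X\times\mathcal X\to\mathcal X\times\mathcal X$ is a Yang-Baxter map if
\[
F_{12}\circ F_{13}\circ F_{23}=F_{23}\circ F_{13}\circ F_{12}
\]
on $\mathcal X^3$, the subscripts indicating the factors on which $F$ acts. It has the independence preserving property (IP property) if it sends some pair of independent non-constant random variables to a pair of independent random variables.

Sasada and Uozumi \cite{SU} discovered that the quadrirational Yang-Baxter maps $H_I^+$, $H_{II}^+$ and $H_{III,A}$ of \cite{ABS,PSTV} have the IP property, with generalized beta prime, Kummer and generalized inverse Gaussian (GIG) distributions. They also showed that most of the known scalar examples descend from $H_I^+$, and they conjectured that each map characterizes its distributions. The conjecture has been proved for the three maps by separate arguments \cite{LW,KW,KLPW}. Under regularity assumptions, Gyotoku \cite{G} gave a common proof, based on Bol's bound for planar webs. Among these maps, $H_{III}$ has been extended to positive definite matrices \cite{LW,LPW}.

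In this paper we show that the theorem of \cite{SU} and its converse are the first case of a statement valid in every dimension. Fix $n\ge2$ and $\e=(\e_1,\dots,\e_n)\in[0,\infty)^n$. Indices are read modulo $n$. For $x,y\in\R_+^n$, put $r_i=y_i/x_i$ and
\[
K_i=\sum_{k=0}^{n-1}r_i\cdots r_{i+k}\,(1+\e_{i+k}x_{i+k}),\qquad
L_i=\sum_{k=0}^{n-1}r_i\cdots r_{i+k-1}\,(1+\e_{i+k}y_{i+k}),
\]
where the empty product is $1$. We study the map $R=R^\e$ given by
\begin{equation}\label{eq:R}
R(x,y)=(u,v),\qquad u_i=x_i\frac{L_i}{L_{i+1}},\qquad v_i=y_i\frac{K_{i+1}}{K_i}.
\end{equation}
Write $\pr x=x_1\cdots x_n$ and $M_\a=\{x\in\R_+^n:\pr x=\a\}$. Since $\pr u=\pr x$ and $\pr v=\pr y$, the map $R$ sends $M_\a\times M_\b$ to itself. It is a Yang-Baxter map (Proposition \ref{prop:YB}), and $\a,\b$ play the role of its parameters. For $n=2$, the choices $\e=(1,1)$, $(0,1)$ and $(0,0)$ give $H_I^+$, $H_{II}^+$ and $H_{III,A}$.

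For $a,b\in\R_+^n$ we define in Subsection \ref{subsec:notation} a distribution $\Hyp(a,b;\a)$ on $M_\a$. It is the law of $n$ independent variables conditioned to have product $\a$. The $i$-th variable is a scaled beta prime variable if $\e_i>0$ and a gamma variable if $\e_i=0$. We write $b^-_i=b_{i-1}$. Our first main result is the following.

\begin{thm}\label{thm:ip}
Let $n\ge2$, $\e\in[0,\infty)^n$, $\a,\b>0$ and $a,b\in\R_+^n$. If $X,Y$ are independent and $(U,V)=R(X,Y)$, and if the first line below holds, then $U,V$ are independent and the second line holds:
\begin{equation}\label{eq:laws}
\begin{aligned}
X&\sim\Hyp(a,b;\a),& Y&\sim\Hyp(a,b^-;\b),\\
U&\sim\Hyp(a,b^-;\a),& V&\sim\Hyp(a,b;\b).
\end{aligned}
\end{equation}
For $\a\neq\b$, these quadruplets form a family with exactly $2n-1$ parameters.
\end{thm}

Our second main result, which takes up most of the paper, is the converse. A distribution on $M_\a$ is called \emph{non-singular} if its absolutely continuous part with respect to the volume of $M_\a$ is not zero.

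\begin{thm}\label{thm:char}
Let $n\ge2$, $\e\in[0,\infty)^n$, and let $\a,\b>0$ be distinct. Let $X\in M_\a$ and $Y\in M_\b$ be independent, and put $(U,V)=R(X,Y)$. Suppose that at least one of $X,Y,U,V$ has a non-singular distribution. Then $U$ and $V$ are independent if and only if \eqref{eq:laws} holds for some $a,b\in\R_+^n$.
\end{thm}

Nothing is assumed about the dependence among the coordinates of $X$ or of $Y$. The product form of the densities is part of the conclusion. The condition $\a\ne\b$ is needed because $R(x,y)=(y,x)$ on $M_\a\times M_\a$. For $n=2$, the results of \cite{LW,KW,KLPW} only require non-constant variables, so Theorem \ref{thm:char} adds nothing to them. For $n\ge3$ it is, to our knowledge, new for every $\e$. Non-constancy cannot replace non-singularity in general (Remark \ref{rem:periodic}).

We now say what is taken from earlier work. We do not claim the maps as new. For $\e=0$, $R$ is the geometric $R$-matrix \cite{Y}. In general its Lax matrix is, up to signs and orientation, the one used by Kassotakis \cite{Kas} to build a multicomponent hierarchy of $H_I$, in which the Yang-Baxter maps are given implicitly. Two cases of Theorem \ref{thm:ip} are also close to known results. For $\e=0$ it is a conditioned version of the Burke property in \cite{CGS,E}. For $\e=(1,\dots,1)$ we show in Section \ref{sec:special} that $R$ is the time reversal of a Markov chain on a cycle, so that this case can also be derived from Sabot's lemma on Dirichlet environments \cite{S}. In particular, the IP property of $H_I^+$ is a conditioned form of that lemma on the cycle of length four.

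The main step in Theorem \ref{thm:char} is to find all additive conservation laws of $R$. The link between such laws and the IP property is the one used in \cite{G}, but Bol's planar bound does not apply when $n\geq3$. We prove the sharp bound $2n-1$ by a Fourier analysis of third-order Taylor expansions at a point with cyclic symmetry.

Several questions remain. We do not classify the singular solutions for $n\ge3$. Since \eqref{eq:R} is subtraction-free, it has a zero-temperature version, which could be studied as in \cite{KNS}. It would also be interesting to combine the present extension with the matrix extension of \cite{LPW}.

\subsection{Outline of the remaining part of the paper}
Section \ref{sec:YB} establishes the algebraic properties of $R$. Section \ref{sec:IP} reviews related results on the IP property and shows that non-singular solutions have smooth positive densities. Section \ref{sec:proof} proves the two main theorems. Section \ref{sec:special} derives known IP properties from them and gives the application to the Burke property.

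\subsection{Notation and probability distributions}\label{subsec:notation}
We use the following notation.
\begin{itemize}
\item $\R_+=(0,\infty)$, $\mathbf 1=(1,\dots,1)$ and $\pi(x,y)=(y,x)$.
\item $\Lambda$ is the cyclic shift, $(\Lambda f)_i=f_{i-1}$.
\item $m=\prod_{i=1}^n dx_i/x_i$ on $\R_+^n$, and $m_\a=\prod_{i=1}^{n-1}dx_i/x_i$ on $M_\a$.
\item $q_i(t)=t/(1+\e_it)$ and $\ell_i(t)=\e_i^{-1}\log(1+\e_it)$, with $\ell_i(t)=t$ if $\e_i=0$.
\end{itemize}
For $a,b\in\R^n$ put
\[
w_{a,b}(x)=\prod_{i=1}^nq_i(x_i)^{b_i}e^{-a_i\ell_i(x_i)} .
\]
These weights satisfy
\begin{equation}\label{eq:gauge}
w_{a-c\e,\,b+c\mathbf 1}(x)=\pr x^c\,w_{a,b}(x),\qquad c\in\R .
\end{equation}
We call $(a,b)$ and $(a-c\e,b+c\mathbf 1)$ \emph{equivalent}.

\begin{description}
\item[Hypergeometric distribution on $M_\a$] For $a,b\in\R_+^n$, $\Hyp(a,b;\a)$ is the probability measure proportional to $w_{a,b}\,m_\a$. It is well defined by Lemma \ref{lem:param}, and it depends only on the equivalence class of $(a,b)$.
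\item[Scalar distributions] Following \cite{SU}, $\mathrm{Be}'(\la,a,b;\a,1)$, $\mathrm K(\la,a,b;\a,1)$ and $\mathrm{GIG}(\la,a,b;\a,1)$ have Lebesgue densities on $\R_+$ proportional, respectively, to
\[
x^{\la-1}(1+\a x)^{-a-\frac\la2}(1+x^{-1})^{-b+\frac\la2},\quad
x^{\la-1}e^{-a\a x}(1+x^{-1})^{-b+\frac\la2},\quad
x^{\la-1}e^{-a\a x-b/x}.
\]
\end{description}

\section{Yang-Baxter maps on $\R_+^n$}\label{sec:YB}

Throughout this section $(u,v)=R(x,y)$, $\a=\pr x$ and $\b=\pr y$. We first introduce coordinates in which all four vectors have a simple form. For $\e=\mathbf 1$ they are the stationary flows of a Markov chain, which were used as coordinates in \cite{S}.

\begin{lem}\label{lem:coord}
Put $\delta=1-\b/\a$, $A_i=L_{i+1}/x_i$ and $B_i=K_{i+1}$. Then
\begin{equation}\label{eq:AB}
x_i=\frac{B_i+\delta}{A_i},\quad y_i=\frac{B_{i-1}}{A_i+\e_i\delta},\quad
u_i=\frac{B_{i-1}+\delta}{A_i},\quad v_i=\frac{B_i}{A_i+\e_i\delta},
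\end{equation}
and all numerators and denominators are positive. Moreover, the formulas \eqref{eq:AB} with $\delta$ replaced by $1$ define a diffeomorphism $(A,B)\mapsto(x,y)$ from $\R_+^{2n}$ onto $\{\pr x>\pr y\}$, and they give $R(x,y)=(u,v)$ there.
\end{lem}

\begin{proof}
The terms containing $\e$ are the same in $K_i$ and $L_i$, and the others telescope. Hence $L_i-K_i=\delta$. Shifting the summation index gives
\[
K_i=r_i\{K_{i+1}+\delta(1+\e_ix_i)\}=y_i(A_i+\e_i\delta).
\]
These two identities and \eqref{eq:R} give \eqref{eq:AB}. If $\a>\b$, we may divide $A$, $B$ and $\delta$ by $\delta>0$.

Conversely, any $(A,B)\in\R_+^{2n}$ gives, with $\delta=1$, a pair $(x,y)$ with $\a>\b$ and $B_{i-1}=r_i(B_i+1+\e_ix_i)$. This cyclic linear system for $B$ has a unique solution, because $\prod r_i\neq1$. So $(x,y)$ determines $B$, and then $A$.
\end{proof}

For $\a=\b$ we have $\delta=0$, and \eqref{eq:AB} shows that $R(x,y)=(y,x)$.

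\begin{lem}\label{lem:inv}
The quantities
\[
E_i(x,y)=x_i+y_i+\e_ix_iy_i,\qquad G_i(x,y)=q_i(x_i)\,q_{i+1}(y_{i+1})
\]
satisfy $E_i(x,y)=E_i(v,u)$ and $G_i(x,y)=G_i(v,u)$.
\end{lem}

\begin{proof}
By \eqref{eq:AB},
\[
E_i(x,y)=\frac{A_i(B_i+B_{i-1}+\delta)+\e_i(B_i+\delta)(B_{i-1}+\delta)}{A_i(A_i+\e_i\delta)} .
\]
This is invariant under the exchange of $B_i$ and $B_{i-1}$, which exchanges $(x_i,y_i)$ and $(u_i,v_i)$. Also, $G_i(x,y)$ and $G_i(v,u)$ both equal
\[
\frac{B_i(B_i+\delta)}{\{A_i+\e_i(B_i+\delta)\}\{A_{i+1}+\e_{i+1}(B_i+\delta)\}}.\qedhere
\]
\end{proof}

The next proposition follows from the usual refactorization argument \cite{SV}. We include the proof for completeness.

\begin{prop}\label{prop:YB}
$R$ is a diffeomorphism of $\R_+^n\times\R_+^n$ with inverse $\pi\circ R\circ\pi$, and it is a Yang-Baxter map.
\end{prop}

\begin{proof}
For a spectral parameter $\zeta$, let
\[
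P(x)=\diag(1+\e_ix_i)^{-1}\,\bigl(I-\zeta\diag(x_i)\Lambda^{-1}\bigr).
\]
Using $(1+\e_it)^{-1}=1-\e_iq_i(t)$, we find
\[
P(x)P(y)=\diag(1+\e_iE_i)^{-1}-\zeta\diag\bigl(q_i(E_i)-\e_{i+1}G_i\bigr)\Lambda^{-1}+\zeta^2\diag(G_i)\Lambda^{-2}.
\]
Hence $P(x)P(y)=P(v)P(u)$ by Lemma \ref{lem:inv}.

A product $P(x^1)\cdots P(x^k)$, with prescribed distinct values $\pr{x^1},\dots,\pr{x^k}$, determines its factors. Indeed, $\det P(x)$ is a positive multiple of $1-\zeta^n\pr x$. At $\zeta=\pr{x^k}^{-1/n}$, the kernel of the product is therefore the kernel of $P(x^k)$. It is spanned by a vector $f$ with nonzero entries and $f_i=\zeta x^k_if_{i+1}$, so it determines $x^k$. We then cancel the last factor and repeat.

For $k=2$ this gives $R(v,u)=(y,x)$. For $k=3$, note that both sides of the Yang-Baxter equation send $(x,y,z)$ to a triple $(x',y',z')$ with $P(x)P(y)P(z)=P(z')P(y')P(x')$ and with the same three products. This proves both claims when the products are distinct, and the general case follows by continuity.
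\end{proof}

\begin{lem}\label{lem:web}
(i) $R$ preserves $m\otimes m$, and its restriction to $M_\a\times M_\b$ preserves $m_\a\otimes m_\b$.

(ii) If $\a\ne\b$, any two of the four maps $x,y,u,v$ form a system of local coordinates at every point of $M_\a\times M_\b$.
\end{lem}

\begin{proof}
The case $\a=\b$ of (i) is trivial, and by Proposition \ref{prop:YB} we may assume $\a>\b$. Use \eqref{eq:AB} with $\delta=1$ and put
\begin{equation}\label{eq:st}
\sigma_i=\frac{A_i}{A_i+\e_i}\in(0,1],\qquad\tau_i=\frac{B_i}{B_i+1}\in(0,1).
\end{equation}
Then $\prod\sigma_i\tau_i=\b/\a$. With $g_i=d\log A_i$ and $h_i=d\log B_i$,
\begin{align*}
d\log x_i&=\tau_ih_i-g_i,& d\log y_i&=h_{i-1}-\sigma_ig_i,\\
d\log u_i&=\tau_{i-1}h_{i-1}-g_i,& d\log v_i&=h_i-\sigma_ig_i .
\end{align*}
The Jacobians of $(\log x,\log y)$ and of $(\log u,\log v)$ with respect to $(\log A,\log B)$ both have absolute value $1-\b/\a$. Since $R$ also preserves $\a$ and $\b$, (i) follows.

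For (ii), we show that a tangent vector of $M_\a\times M_\b$ annihilated by two of the four differentials is zero. For $(x,y)$ and $(u,v)$ this follows from the Jacobians. For $(x,v)$ and $(y,u)$ the equations read $h_i=\sigma_i\tau_ih_i$ and $h_{i-1}=\sigma_i\tau_{i-1}h_{i-1}$, respectively, so $h=g=0$.

For $(x,u)$, all $g_i$ and $\tau_ih_i$ equal one number $c$. The constraint $\sum d\log v_i=0$ becomes $c\sum(\tau_i^{-1}-\sigma_i)=0$, so $c=0$. For $(y,v)$, all $h_i$ and $\sigma_ig_i$ equal one number $c$. The constraint $\sum d\log x_i=0$ becomes $c\sum(\tau_i-\sigma_i^{-1})=0$, so again $c=0$.
\end{proof}

\section{Independence preserving property}\label{sec:IP}

\subsection{History on the study of the multivariate case}

Following \cite{CS,SU}, we call a quadruplet of distributions with $R(\mu_X\times\mu_Y)=\mu_U\times\mu_V$ a \emph{solution} of the detailed balance equation. The scalar examples, starting with the theorems of Kac, Bernstein and Lukacs, are surveyed in \cite[Section 3]{SU}. We recall the multivariate results closest to ours.

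Sabot \cite{S} proved that the time reversal of a Markov chain with independent Dirichlet rows again has independent Dirichlet rows, when the weights have zero divergence. Poudevigne \cite{P} proved a converse on a large class of graphs. His hypothesis is that \emph{all} rows are independent, before and after reversal. In Theorem \ref{thm:char} only two blocks are independent, and the coordinates within a block are necessarily dependent.

Corwin, Gu and Sorensen \cite{CGS} proved a Burke property for the periodic Pitman transform with inverse gamma weights, and Engel et al.\ \cite{E} proved an inhomogeneous version. These are direct statements, and we know of no converse in the literature.

Letac, Piccioni and Weso\l owski \cite{LPW} characterized the matrix GIG distributions by a matrix version of $H_{III}$. Gyotoku, Sasada and Weso\l owski \cite{GSW} studied multivariate IP maps indexed by trees. The maps in these two papers are different from \eqref{eq:R}.

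\subsection{Regularity of non-singular solutions}

The smoothing by integration used below is standard in the theory of functional equations, see \cite{J}.

\begin{prop}\label{prop:reg}
Let $\a\ne\b$, and let $(\mu_X,\mu_Y,\mu_U,\mu_V)$ be a solution on $M_\a\times M_\b$, one of whose members is non-singular. Then all four have smooth positive densities with respect to $m_\a$ or $m_\b$, and
\begin{equation}\label{eq:dens}
p_X(x)p_Y(y)=p_U(u)p_V(v)\qquad\text{on }M_\a\times M_\b .
\end{equation}
\end{prop}

\begin{proof}
We use only Lemma \ref{lem:web}, which is symmetric in $x$ and $y$ and between the pairs $(x,y)$ and $(u,v)$. In particular, when one of $x,y$ is fixed, $u$ and $v$ are local diffeomorphisms as functions of the other.

\emph{Absolute continuity.} By symmetry, assume that the absolutely continuous part $\mu_X^{ac}$ is nonzero. Both marginals of $\nu=R(\mu_X^{ac}\times\mu_Y)$ are absolutely continuous, as we see by fixing $y$. Since $\nu\le\mu_U\times\mu_V$, it follows that $\nu\le\mu_U^{ac}\times\mu_V^{ac}$. Thus $\nu$ is absolutely continuous, hence so is $\mu_X^{ac}\times\mu_Y$, and hence so is $\mu_Y$. The same argument, with $X$ and $Y$ exchanged, applies to $\mu_X$. So all four densities exist, and \eqref{eq:dens} holds almost everywhere.

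\emph{Continuity.} Choose a continuous compactly supported $\chi\ge0$ with $c=\int\chi\sqrt{p_Y}\,dm_\b>0$. For almost every $x$,
\[
c\sqrt{p_X(x)}=\int\chi(y)\sqrt{p_U(u(x,y))}\sqrt{p_V(v(x,y))}\,m_\b(dy).
\]
Composition with $u(x,\cdot)$ is bounded from $L^2(m_\a)$ to $L^2(\chi m_\b)$, locally uniformly in $x$, and likewise for $v(x,\cdot)$. Approximate $\sqrt{p_U}$ and $\sqrt{p_V}$ in $L^2$ by continuous compactly supported functions. This shows that the right side is a locally uniform limit of continuous functions of $x$. So $p_X$, and by symmetry each density, has a continuous version. For these versions \eqref{eq:dens} holds everywhere.

\emph{Positivity.} The open sets $O_X=\{p_X>0\},\dots,O_V=\{p_V>0\}$ satisfy $R(O_X\times O_Y)=O_U\times O_V$. Suppose that $x_0\in\partial O_X$. For every $y\in O_Y$, the point $R(x_0,y)$ lies on the boundary of $O_U\times O_V$. So $u(x_0,y)\in\partial O_U$ or $v(x_0,y)\in\partial O_V$.

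The boundary of an open set is closed and nowhere dense, and so is its preimage under a local diffeomorphism. Two such sets cannot cover $O_Y$. Hence $\partial O_X$ is empty, and $O_X=M_\a$ by connectedness. The other three sets are treated in the same way.

\emph{Smoothness.} Take the logarithm of \eqref{eq:dens} and integrate it against a smooth function of $y$ with integral one and small support. In the term containing $\log p_U$ take $u$ as the variable of integration, and in the term containing $\log p_V$ take $v$. Then $x$ appears only in smooth kernels, so $\log p_X$ is smooth. Symmetry completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:ip} and \ref{thm:char}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:ip}}

We first settle the range and the number of the parameters.

\begin{lem}\label{lem:param}
Let $a,b\in\R^n$ and $\a,\b>0$.

(i) The weights $w_{a,b}$ and $w_{a,b^-}$ are integrable with respect to $m_\a$ and $m_\b$, respectively, if and only if $(a,b)$ is equivalent to an element of $\R_+^n\times\R_+^n$.

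(ii) Assume that $n\ge3$ or $\e_1\e_2\a\ne1$. Then $w_{a,b}$ is constant on $M_\a$ only if $(a,b)$ is equivalent to $(0,0)$.
\end{lem}

\begin{proof}
(i) Put $x_i=e^z$. As $z\to-\infty$, the $i$-th factor of $w_{a,b}$ is of order $e^{b_iz}$. As $z\to+\infty$, it is of order $e^{-a_iz/\e_i}$ if $\e_i>0$, and it equals $\exp(b_iz-a_ie^z)$ if $\e_i=0$. For positive parameters each factor decays at least exponentially in $|z|$. Together with \eqref{eq:gauge}, this gives sufficiency.

For necessity, take $i\ne j$ and integrate over a tube in which $\log x_j=z\to\infty$, $\log x_i=-z+O(1)$, and the other logarithms are bounded. If $\e_j>0$, the first weight gives $a_j/\e_j+b_k>0$ for $k\ne j$, and the second gives the same inequality for $k\ne j-1$. So it holds for all $k$. If $\e_j=0$, we get $a_j\ge0$. In that case $a_j=0$ is impossible, because the first weight would force $b_{j-1}>b_j$ and the second $b_j>b_{j-1}$. Now choose $c$ with $-\min_kb_k<c<\min_{\e_j>0}a_j/\e_j$, where an empty minimum is $+\infty$.

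(ii) The weight is constant on $M_\a$ if and only if the $n$ numbers
\[
x_i\,\partial_i\log w_{a,b}=\frac{b_i-a_ix_i}{1+\e_ix_i}
\]
agree at every point of $M_\a$. For $n\ge3$, any two coordinates vary independently, so all these functions equal one constant $c$. For $n=2$, they are rational functions of $x_1$, whose only possible poles on the Riemann sphere are $-1/\e_1$ and $-\e_2\a$, respectively. These points are distinct, so the conclusion is the same. It means that $(a,b)=(-c\e,c\mathbf 1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ip}]
Since $\ell_i(x_i)+\ell_i(y_i)=\ell_i(E_i)$, Lemma \ref{lem:inv} gives, for all $a,b\in\R^n$,
\begin{equation}\label{eq:w}
w_{a,b}(x)\,w_{a,b^-}(y)=\prod_iG_i^{b_i}e^{-a_i\ell_i(E_i)}=w_{a,b^-}(u)\,w_{a,b}(v).
\end{equation}
Together with Lemma \ref{lem:web} (i), this proves \eqref{eq:laws} and the independence of $U$ and $V$. If $\a\ne\b$, Lemma \ref{lem:param} (ii) applies to at least one of $M_\a$ and $M_\b$. So the quadruplet determines $(a,b)$ up to equivalence, and there are exactly $2n-1$ parameters.
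\end{proof}

\subsection{Additive conservation laws}

Fix $\a>\b$. Let $\mathcal A$ be the space of quadruplets of smooth functions, each taken modulo constants, such that
\begin{equation}\label{eq:abel}
f_1(x)+f_2(u)+f_3(v)+f_4(y)=\text{constant}\qquad\text{on }M_\a\times M_\b .
\end{equation}
By \eqref{eq:w} and Lemma \ref{lem:param} (ii), the quadruplets
\begin{equation}\label{eq:known}
(\log w_{a,b},\,-\log w_{a,b^-},\,-\log w_{a,b},\,\log w_{a,b^-}),\qquad a,b\in\R^n,
\end{equation}
form a subspace of dimension $2n-1$.

\begin{thm}\label{thm:rank}
$\dim\mathcal A=2n-1$. Hence every element of $\mathcal A$ is of the form \eqref{eq:known}.
\end{thm}

We reduce this to a question on Taylor polynomials. Take a point $(A,B)$ of $M_\a\times M_\b$, in the coordinates with $\delta=1$, and let $\sigma,\tau$ be as in \eqref{eq:st}. Write nearby points as $(A_ie^{-s_i},B_ie^{t_i/\tau_i})$. With $\varphi_c(r)=\log(1-c+ce^r)$, the increments of $\log x,\log u,\log v,\log y$ are, in this order,
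\begin{equation}\label{eq:xi}
\begin{aligned}
\xi^1_i&=s_i+\varphi_{\tau_i}(t_i/\tau_i),&\qquad
\xi^2_i&=s_i+\varphi_{\tau_{i-1}}(t_{i-1}/\tau_{i-1}),\\
\xi^3_i&=t_i/\tau_i-\varphi_{\sigma_i}(-s_i),&
\xi^4_i&=t_{i-1}/\tau_{i-1}-\varphi_{\sigma_i}(-s_i).
\end{aligned}
\end{equation}
The manifold $M_\a\times M_\b$ is defined by $\sum_i\xi_i^1=\sum_i\xi_i^4=0$. On it, each $\xi^j$ takes values in $Z=\{\xi\in\R^n:\sum\xi_i=0\}$.

This local picture depends only on $(\sigma,\tau)\in(0,1]^n\times(0,1)^n$, and every such pair occurs for some $\e$ and $\a>\b$. We write $O(k)$ for terms of order at least $k$ at the base point. Let $W(\sigma,\tau)$ be the space of quadruplets of polynomials $F_j$ on $Z$, of degree at most three and without constant term, such that
\[
\textstyle\sum_{j=1}^4F_j(\xi^j)=O(4).
\]
By the inverse function theorem, the Taylor coefficients of $\xi^2,\xi^3$ in the coordinates $(\xi^1,\xi^4)$ are continuous in $(\sigma,\tau)$. So $W(\sigma,\tau)$ is the kernel of a continuous matrix function, and its dimension is upper semicontinuous.

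\begin{lem}\label{lem:jet}
(i) An element of $W(\sigma,\tau)$ whose linear and quadratic parts vanish is zero.

(ii) At every point of $M_\a\times M_\b$, we have $\dim\mathcal A\le\dim W(\sigma,\tau)$.
\end{lem}

\begin{proof}
Regard $f_j$ as a function of $\xi^j\in Z$. Fix $j$, and choose a vector $e_k\in Z$ for each of the three indices $k\ne j$. By Lemma \ref{lem:web} (ii), there are smooth vector fields $D_k$ on $M_\a\times M_\b$ with $D_k\xi^k=0$ and $D_k\xi^j=e_k$. Apply these three fields successively to \eqref{eq:abel}.

The $j$-th term gives the third derivative of $f_j$ in the three directions $e_k$. In the $k$-th term, the third derivative of $f_k$ is evaluated on a triple containing $D_k\xi^k=0$, so it drops out. Thus every third derivative of every $f_j$ is a linear combination, with smooth coefficients, of first and second derivatives of the others. The same computation at the base point proves (i).

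It also shows that the vector of all first and second derivatives of $f_1,\dots,f_4$ satisfies a homogeneous linear differential equation along every smooth path in $M_\a\times M_\b$. If this vector vanishes at one point, it vanishes everywhere. So taking Taylor polynomials embeds $\mathcal A$ in $W(\sigma,\tau)$.
\end{proof}

\subsection{The estimate at a point with cyclic symmetry}

\begin{prop}\label{prop:fourier}
If $\sigma_i=\sigma\in(0,1]$ and $\tau_i=\tau\in(0,1)$ for all $i$, then the dimension of $W$ is at most $2n-1$.
\end{prop}

\begin{proof}
The linear parts of $F_1$ and $F_4$ have $2n-2$ coefficients, and they determine the linear parts of $F_2$ and $F_3$. It therefore suffices to show that the elements without linear part form a space of dimension at most one. Write such an element as
\[
F_j(\xi)=\tfrac12H_j(\xi,\xi)+\tfrac16C_j(\xi,\xi,\xi),
\]
with symmetric multilinear forms $H_j$ and $C_j$. By Lemma \ref{lem:jet} (i), it is enough to determine $(H_1,\dots,H_4)$ up to a scalar.

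\smallskip
\emph{Step 1: expansion.} Put
\[
\rho=\frac1{\sigma\tau}>1,\qquad\kappa=\frac{1-\tau}{2\tau}>0,\qquad\kappa'=\frac{1-\sigma}2\ge0,
\]
and let $\Pi$ be the orthogonal projection onto $Z$. To first order, the two constraints say that $\sum s_i=\sum t_i=0$. So $\Pi s$ and $\Pi t$ are local coordinates, and the means of $s$ and $t$ are $O(2)$. From now on we write $s,t$ for $\Pi s,\Pi t$.

We apply $\Pi$ to \eqref{eq:xi}, which does not change $\xi^j$. We also divide $\xi^3$ and $\xi^4$ by $\sigma$, absorbing this factor in $F_3$ and $F_4$. Up to $O(3)$, and with squares taken componentwise, we obtain
\begin{equation}\label{eq:exp}
\begin{aligned}
\xi^1&=s+t+\kappa\Pi(t^2),&\qquad\xi^2&=s+\Lambda t+\kappa\Lambda\Pi(t^2),\\
\xi^3&=s+\rho t-\kappa'\Pi(s^2),&\xi^4&=s+\rho\Lambda t-\kappa'\Pi(s^2).
\end{aligned}
\end{equation}

We now complexify. For an $n$-th root of unity $z$, let $e_z=(z^{-i})_i$. Then $\Lambda e_z=ze_z$, the componentwise product of $e_z$ and $e_w$ is $e_{zw}$, and the vectors $e_z$ with $z\ne1$ form a basis of the complexification of $Z$. On the mode $e_z$, the linear part of $\xi^j$ is $s+p_j(z)t$, where
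\[
(p_1,p_2,p_3,p_4)(z)=(1,z,\rho,\rho z).
\]
For $z,w\neq1$ put $c_j(z,w)=H_j(e_z,e_w)$ and $c=(c_1,\dots,c_4)$. Since $\Pi e_1=0$, we also set $c(z,1)=0$.

\smallskip
\emph{Step 2: the terms of order two.} Polarizing the quadratic part of $\sum F_j(\xi^j)$ on the modes $z,w\ne1$ gives, with $c_j=c_j(z,w)$,
\[
\sum_jc_j=\sum_jc_jp_j(z)=\sum_jc_jp_j(w)=\sum_jc_jp_j(z)p_j(w)=0 .
\]
If $z\neq w$, the first three equations give $c=c_1(1,-1,-\rho^{-1},\rho^{-1})$, and the last becomes $c_1(1-\rho)(1-zw)=0$. If $z=w$, we have a Vandermonde system of three equations with four distinct nodes, whose solutions form a line. It follows that there are scalars $d(z)=d(1/z)$ and $\gamma(z)$ such that
\begin{align}
c(z,1/z)&=d(z)\,(1,-1,-\rho^{-1},\rho^{-1}),\label{eq:d}\\
c(z,z)&=\gamma(z)\Bigl(\rho-z,\ \frac{1-\rho z}z,\ -\frac{1-\rho z}\rho,\ -\frac{\rho-z}{\rho z}\Bigr)\qquad(z\ne-1),\label{eq:gamma}
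\end{align}
and $c(z,w)=0$ if $w\ne z,1/z$. It remains to prove that $d$ is constant and that $\gamma=0$.

\smallskip
\emph{Step 3: the terms of order three.} Take modes $z_1,z_2,z_3\ne1$, not necessarily distinct. For $\{k,l,m\}=\{1,2,3\}$, put $w_k=z_lz_m$. Polarizing the cubic part of $\sum F_j(\xi^j)$ and using \eqref{eq:exp}, we get the following identity in scalar variables $s_k,t_k$:
\begin{multline*}
\sum_jC_j(e_{z_1},e_{z_2},e_{z_3})\prod_k\bigl(s_k+p_j(z_k)t_k\bigr)
+2\kappa\sum_k\bigl\{c_1(s_k+t_k)+w_kc_2(s_k+z_kt_k)\bigr\}t_lt_m\\
-2\kappa'\sum_k\bigl\{c_3(s_k+\rho t_k)+c_4(s_k+\rho z_kt_k)\bigr\}s_ls_m=0 .
\end{multline*}
Here $c=c(z_k,w_k)$ in the $k$-th summand.

To eliminate the unknown forms $C_j$, choose numbers $\la_k,\mu_k$ with
\begin{equation}\label{eq:test}
\sum_k\la_k=\rho,\qquad\sum_k\la_kz_k=\rho z_1z_2z_3,\qquad\sum_k\mu_k=\sum_k\frac{\mu_k}{z_k}=-(1+\rho).
\end{equation}
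Apply the linear functional defined by
\[
t_1t_2t_3\mapsto1,\qquad s_kt_lt_m\mapsto\mu_k,\qquad t_ks_ls_m\mapsto\la_k,\qquad s_1s_2s_3\mapsto0 .
\]
It sends $\prod_k(s_k+rt_k)$ to $r(r-1)(r-\rho)$, and $\prod_k(s_k+rz_kt_k)$ to $z_1z_2z_3\,r(r-1)(r-\rho)$. Both vanish for $r=1$ and $r=\rho$, so the four terms containing the $C_j$ disappear. We are left with
\begin{equation}\label{eq:star}
\sum_{k=1}^3\Bigl[\kappa\bigl\{c_1(1+\mu_k)+w_kc_2(z_k+\mu_k)\bigr\}-\kappa'\rho\la_k(c_3+z_kc_4)\Bigr]=0 .
\end{equation}

\smallskip
\emph{Step 4: $d$ is constant.} Let $z,w\ne1$ with $w\ne z,1/z$. Take $(z_1,z_2,z_3)=(z,w,1/(zw))$ and
\[
(\la_1,\la_2,\la_3)=\frac{\rho}{z-w}\,(1-w,\ z-1,\ 0),\qquad\mu_k=-(1+\rho^{-1})z_k\la_k .
\]
Then \eqref{eq:test} holds and $w_k=1/z_k$. By \eqref{eq:d}, the $k$-th summand of \eqref{eq:star} is
\[
d(z_k)(z_k-1)\Bigl(\frac{\kappa\mu_k}{z_k}-\kappa'\la_k\Bigr)=-\bigl\{\kappa(1+\rho^{-1})+\kappa'\bigr\}\,d(z_k)(z_k-1)\la_k .
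\]
The constant in braces is positive, and $(z-1)\la_1=-(w-1)\la_2\ne0$. Hence $d(z)=d(w)$. As also $d(z)=d(1/z)$, the function $d$ is constant.

\smallskip
\emph{Step 5: $\gamma$ vanishes.} Let $z\ne\pm1$. Take $(z_1,z_2,z_3)=(z,z^2,1/z)$ and
\[
(\la_1,\la_2,\la_3)=(0,\rho,0),\qquad(\mu_1,\mu_2,\mu_3)=(1+\rho)\,(-1-z,\ z,\ 0).
\]
Again \eqref{eq:test} holds, and $(w_1,w_2,w_3)=(z,1,z^3)$. By \eqref{eq:gamma}, the first summand of \eqref{eq:star} is
\[
\kappa\gamma(z)\bigl\{\rho(1-z^2)+\mu_1(1+\rho)(1-z)\bigr\}=-\kappa(1-z^2)(1+\rho+\rho^2)\,\gamma(z).
\]
The second summand is zero, because $w_2=1$. The third involves $c(1/z,z^3)$, which is zero unless $z^4=1$. So $\gamma(z)=0$ if $z^4\ne1$.

If $z^4=1$, then $z_3=w_3=-z$, and the third summand is $\kappa\rho(1-z^2)\gamma(-z)$. Hence
\[
(1+\rho+\rho^2)\,\gamma(z)=\rho\,\gamma(-z).
\]
The same equation holds with $z$ and $-z$ exchanged. Since $1+\rho+\rho^2>\rho$, we get $\gamma(z)=0$ in this case too.
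\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:jet} (ii), it suffices to find one point of $M_\a\times M_\b$ at which $\dim W\le2n-1$.

Suppose first that all $\e_i$ are positive. Put $\a'=(\a\pr\e)^{1/n}$ and $\b'=(\b\pr\e)^{1/n}$. The point
\[
A_i=\e_i\,\frac{1+\b'}{\a'-\b'},\qquad B_i=\frac{\b'(1+\a')}{\a'-\b'}
\]
has $x_i=\a'/\e_i$ and $y_i=\b'/\e_i$, so it lies in $M_\a\times M_\b$. Its $\sigma_i$ and $\tau_i$ do not depend on $i$, and Proposition \ref{prop:fourier} applies.

Suppose next that $\e_j=0$ for some $j$, so that $\sigma_j=1$ for any value of $A_j$. Take $A_i=T$ for $i\ne j$, with $T$ large. Choose all $B_i$ equal and such that $\prod\sigma_i\tau_i=\b/\a$. Finally choose $A_j$ so that $\pr x=\a$. This point lies in $M_\a\times M_\b$. As $T\to\infty$, we have $\sigma_i\to1$ and $\tau_i\to(\b/\a)^{1/n}$ for all $i$. Proposition \ref{prop:fourier} applies to the limit, and upper semicontinuity gives $\dim W\le2n-1$ for large $T$.
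\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

Sufficiency is Theorem \ref{thm:ip}. For necessity, assume first that $\a>\b$. By Proposition \ref{prop:reg},
\[
(\log p_X,-\log p_U,-\log p_V,\log p_Y)\in\mathcal A .
\]
By Theorem \ref{thm:rank}, the four densities are proportional to the weights in \eqref{eq:laws}, for some $a,b\in\R^n$. They are integrable, so Lemma \ref{lem:param} (i) allows us to take $a,b\in\R_+^n$.

If $\a<\b$, we apply this case to $R(V,U)=(Y,X)$, and the conclusion is again \eqref{eq:laws}. \qed

\begin{rem}\label{rem:periodic}
Suppose that $\e$ has period $k$, where $k$ divides $n$ and $2\le k<n$. On $k$-periodic vectors, the sums $K_i$ and $L_i$ equal the corresponding sums of length $k$ times a factor independent of $i$. So $R$ restricts to the map of the same family in dimension $k$. Theorem \ref{thm:ip}, applied with $\a^{k/n}$ and $\b^{k/n}$, then gives non-constant solutions carried by submanifolds of dimension $k-1$. Thus the hypothesis of \cite{LW,KW,KLPW}, that the variables are non-constant, is already insufficient for $n=4$.
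\end{rem}

\section{Reduction of known IP properties from Theorem \ref{thm:ip}}\label{sec:special}

We now identify the special cases mentioned in the Introduction.

\begin{thm}\label{thm:relation}
(i) Let $n=2$, and identify $\R_+$ with $M_\a$ by $x\mapsto(\a x,1/x)$, and likewise with $M_\b$. Then $R$ becomes
\[
(x,y)\mapsto\Bigl(\frac y\a\,\frac{\e_2\b+\a x+\b y+\e_1\a\b xy}{\e_2+x+y+\e_1\b xy},\ \
\frac x\b\,\frac{\e_2\a+\a x+\b y+\e_1\a\b xy}{\e_2+x+y+\e_1\a xy}\Bigr).
\]
For $\e=(1,1)$, $(0,1)$ and $(0,0)$, this is $H_I^+$, $H_{II}^+$ and $H_{III,A}$, respectively. In these three cases $\Hyp(a,b;\a)$ becomes the distribution $\mathrm{Be}'$, $\mathrm K$ and $\mathrm{GIG}$, respectively, with parameters
\[
\Bigl(b_1-b_2,\ \ a_1+\e_1\frac{b_1+b_2}2,\ \ a_2+\e_2\frac{b_1+b_2}2\ ;\ \a,1\Bigr).
\]

(ii) Let $\e=0$. The periodic Pitman transform $(\mathbf X_1,\mathbf X_2)\mapsto(T,D)$, in the convention of \cite{E}, is $R$ in the variables
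\[
x_i=e^{-X_{1,i+1}},\qquad y_i=e^{-X_{2,i}},\qquad u_i=e^{-D_i},\qquad v_i=e^{-T_{i+1}} .
\]

(iii) Let $\e=\mathbf 1$. Consider the nearest-neighbour Markov chain on the cycle $1'',1',2'',2',\dots,n'',n'$. At $i'$ it steps forward with probability $x_i/(1+x_i)$, and at $i''$ it steps backward with probability $y_i/(1+y_i)$. Its time reversal is the chain of the same form with $(v,u)$ in place of $(x,y)$.
\end{thm}

\begin{proof}
(i) Substitution gives
\begin{align*}
\a xL_1&=\e_2\b+\a x+\b y+\e_1\a\b xy,& yL_2&=\e_2+x+y+\e_1\b xy,\\
\a xK_1&=\b(\e_2+x+y+\e_1\a xy),&\a yK_2&=\e_2\a+\a x+\b y+\e_1\a\b xy,
\end{align*}
and the formula for the map follows. The distributions are read off from $w_{a,b}(\a x,1/x)\,dx/x$.

(ii) With $Y_l=X_{1,l+1}-X_{2,l}$ we have $e^{Y_l}=r_l$. The sums $\sum_je^{Y_{[i,j]}}$ and $\sum_je^{Y_{(i-1,j]}}$ that define $T$ and $D$ in \cite{E} are then $K_i$ and $L_i$.

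(iii) Use \eqref{eq:AB}. On the edge $(i'',i')$, place the flow $A_i+\delta$ forward and $A_i$ backward. On the edge $(i',(i+1)'')$, place $B_i+\delta$ forward and $B_i$ backward. This flow has zero divergence, and the ratios of its outgoing values are those of the given chain. It is therefore proportional to the stationary flow. Time reversal exchanges the two values on each edge, and the new ratios are $v_i$ and $u_i$.
\end{proof}

For $n=2$, replacing $b$ by $b^-$ changes the sign of the first parameter in (i) and fixes the other two. So Theorem \ref{thm:ip} contains the three parts of \cite[Theorem 1.1]{SU}, with their full parameter ranges and without any limiting procedure. The scalar maps derived from them in \cite[Section 5]{SU} are thereby derived from $R$ as well. The three parameters observed there are the case $n=2$ of the number $2n-1$.

Finally, we let the products $\pr X$ and $\pr Y$ be random.

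\begin{cor}\label{cor:burke}
Let $n\ge2$ and $\e\in[0,\infty)^n$. Let $X,Y$ be independent random vectors in $\R_+^n$ with absolutely continuous distributions, and put $(U,V)=R(X,Y)$. Then $U$ and $V$ are independent if and only if there are $a,b\in\R_+^n$ and measurable functions $\Phi,\Psi\geq0$ such that the densities of $X$ and $Y$ with respect to $m$ are
\[
\Phi(\pr x)\,w_{a,b}(x)\qquad\text{and}\qquad\Psi(\pr y)\,w_{a,b^-}(y).
\]
\end{cor}

\begin{proof}
For such densities, \eqref{eq:w} and Lemma \ref{lem:web} (i) show that $(U,V)$ has the product density $\Phi(\pr u)w_{a,b^-}(u)\,\Psi(\pr v)w_{a,b}(v)$.

Conversely, suppose that $U$ and $V$ are independent. Condition on $(\pr X,\pr Y)=(\pr U,\pr V)=(\a,\b)$. By uniqueness of disintegrations, for almost every $(\a,\b)$ the four conditional distributions form an absolutely continuous solution on $M_\a\times M_\b$. The conditional distribution of $X$ depends only on $\a$, and that of $Y$ only on $\b$.

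Almost surely $\a\ne\b$, and both values satisfy the assumption of Lemma \ref{lem:param} (ii). Theorem \ref{thm:char} then provides an equivalence class of parameters $(a,b)$ for almost every $(\a,\b)$. By Lemma \ref{lem:param} (ii), this class is determined by $\a$ alone and also by $\b$ alone. By Fubini's theorem it is almost surely constant, which gives the stated densities.
\end{proof}

When $\Phi$ and $\Psi$ are powers, all $2n$ coordinates are independent. For $\e=0$ they are gamma variables, which is the setting of the Burke property in \cite{CGS,E}. For $\e=\mathbf 1$ they form a Dirichlet environment on the cycle, as in \cite{S}. Corollary \ref{cor:burke} shows that, among absolutely continuous distributions, the only other solutions are obtained by changing the distributions of the two conserved products.

\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, \emph{Geometry of Yang-Baxter maps: pencils of conics and quadrirational mappings}, Comm. Anal. Geom. 12 (2004).

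\bibitem{CGS} I. Corwin, Y. Gu and E. Sorensen, \emph{Periodic Pitman transforms and jointly invariant measures}, arXiv:2409.03613.

\bibitem{CS} D.~A. Croydon and M. Sasada, \emph{Detailed balance and invariant measures for discrete KdV- and Toda-type systems}, arXiv:2007.06203.

\bibitem{E} E.~R. Engel, B.~J. Kra-Caskey, O. Lazorenko, C.~H. Maia de Oliveira, E. Sorensen, I. Wong, R. Xu and X. Zhang, \emph{The discrete periodic Pitman transform: invariances, braid relations, and Burke properties}, arXiv:2508.05603.

\bibitem{G} Y. Gyotoku, \emph{The independence-preserving property and planar web geometry}, arXiv:2607.20646.

\bibitem{GSW} Y. Gyotoku, M. Sasada and J. Weso\l owski, \emph{Independence properties for tree beta models}, arXiv:2609.15199.

\bibitem{J} A. J\'arai, \emph{Regularity properties of functional equations in several variables}, Springer, 2005.

\bibitem{Kas} P. Kassotakis, \emph{Non-Abelian hierarchies of compatible maps, associated integrable difference systems and Yang-Baxter maps}, arXiv:2202.03412.

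\bibitem{KLPW} B. Ko\l odziejek, G. Letac, M. Piccioni and J. Weso\l owski, \emph{Probability laws associated to the independence preserving quadrirational Yang-Baxter maps -- the ultimate case}, arXiv:2501.17007.

\bibitem{KNS} H. Kondo, S. Nakajima and M. Sasada, \emph{Ultra-discretization of Yang-Baxter maps, probability distributions and independence preserving property}, arXiv:2504.21359.

\bibitem{KW} A.~E. Koudou and J. Weso\l owski, \emph{Independence preserving property of Kummer laws}, Bernoulli 31 (2025).

\bibitem{LPW} G. Letac, M. Piccioni and J. Weso\l owski, \emph{GIG random matrices and a Yang-Baxter extension of the Matsumoto-Yor property}, arXiv:2602.12713.

\bibitem{LW} G. Letac and J. Weso\l owski, \emph{About an extension of the Matsumoto-Yor property}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

\bibitem{PSTV} V.~G. Papageorgiou, Yu.~B. Suris, A.~G. Tongas and A.~P. Veselov, \emph{On quadrirational Yang-Baxter maps}, SIGMA 6 (2010), 033.

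\bibitem{P} R. Poudevigne, \emph{Random walk in random environment and their time-reversed counterpart}, arXiv:1911.02183.

\bibitem{S} C. Sabot, \emph{Random walks in random Dirichlet environment are transient in dimension $d\ge3$}, arXiv:0811.4285.

\bibitem{SU} M. Sasada and R. Uozumi, \emph{Yang-Baxter maps and independence preserving property}, arXiv:2212.00963.

\bibitem{SV} Yu.~B. Suris and A.~P. Veselov, \emph{Lax matrices for Yang-Baxter maps}, J. Nonlinear Math. Phys. 10, suppl. 2 (2003).

\bibitem{Y} Y. Yamada, \emph{A birational representation of Weyl group, combinatorial $R$-matrix and discrete Toda equation}, in Physics and Combinatorics 2000, World Scientific, 2001.

\end{thebibliography}

\end{document}
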